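\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand\bR{{\mathbb R}}
\newcommand\bS{{\mathbb S}}
\newcommand\LCG{\mathcal{LCG}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aff}{Aff}

\title{Real characters as an obstruction to coproducts of locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof of Chirvasitu's theorem that two or more non-trivial
  almost-connected locally compact groups, one of them connected, have no
  coproduct among locally compact groups. Affine actions on tensor products show
  that a coproduct would contain a closed connected subgroup with infinitely many
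  linearly independent real characters, and local compactness forbids this.

  The method also removes the connectedness hypothesis: two or more non-trivial
  almost-connected locally compact groups have a coproduct precisely when all of
  them are finite.
\end{abstract}

\noindent {\em Key words: locally compact group; almost-connected; coproduct;
  real character; affine action}

\vspace{.5cm}

\noindent{MSC 2020: 22D05; 22D12; 18A30}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

A \emph{coproduct} of objects $G_i$ in a category is an object $G$ with morphisms
$\iota_i:G_i\to G$ such that every family of morphisms $G_i\to L$ has the form
$\varphi\circ\iota_i$ for a unique $\varphi:G\to L$. For groups this is the free
product, and for topological groups it is the free product with a suitable
topology \cite{mor}. In the category $\LCG$ of locally compact Hausdorff groups
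there may be no such object.

Call a locally compact group $H$ \emph{almost-connected} if its quotient $H/H_0$
by the identity component is compact. Our purpose is to give a simple proof of
the following result of Chirvasitu \cite[Theorem 3.1]{chi}, which is Theorem
\ref{th:main} below.

\begin{theorem}
  If a family of non-trivial almost-connected locally compact groups has two or
  more members, and one of them is connected, then it has no coproduct in $\LCG$.
\end{theorem}

The proof in \cite{chi}, the only earlier one we know of, works with Iwasawa's
characteristic index. It uses the structure theory of Lie groups to control that
index under discrete central quotients, dense-image morphisms and semisimple
embeddings \cite[\S 2]{chi}. It then makes the index large by means of a theorem
on generating projective special linear groups by two circles
\cite[proof of Proposition 3.10]{chi}.

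None of this is needed here. We count \emph{real characters}, that is, continuous
homomorphisms to $(\bR,+)$, and the argument rests on two facts with proofs of a
few lines each.
\begin{itemize}
\item The real characters of a connected locally compact group form a
  finite-dimensional space (Proposition \ref{pr:fd}).
\item If $A$ and $B$ act linearly on $V\ni v$ and $W\ni w$ respectively, they act
  affinely on $V\otimes W$ in such a way that the commutator of $a\in A$ and
  $b\in B$ is the translation by $(av-v)\otimes(bw-w)$ (Lemma \ref{le:aff}).
\end{itemize}
The second fact turns matrix coefficients of $A$ into real characters of a single
subgroup of the supposed coproduct. The powers of one non-constant coefficient
then contradict the first.

As in \cite{chi}, we take the Gleason--Yamabe theorem as known. Its only role here
is to supply one non-trivial finite-dimensional representation for each of two of
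the given groups. It is never applied to the coproduct, and for circles or other
matrix groups it is not needed at all.

In a side-note, on which the main proof does not depend, we obtain the following
strengthening (Theorem \ref{th:all}).

\begin{theorem}
  Two or more non-trivial almost-connected locally compact groups have a
  coproduct in $\LCG$ if and only if all of them are finite.
\end{theorem}

The ingredients have the following antecedents.
\begin{itemize}
\item The overall plan is that of \cite{chi}: contradict the finiteness of an
  invariant of the coproduct by using larger and larger representations, with one
  factor moved by a conjugation. The discussion preceding
  \cite[Proposition 2.4]{chi} also mentions a first attempt based on large
  unipotent subgroups. Translations are unipotent, so our proof can be seen as a
  way of making that idea work.
\item Proposition \ref{pr:fd} is classical. We prove it by the doubling argument
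  behind F.~Riesz's theorem that locally compact topological vector spaces are
  finite-dimensional \cite[Theorem 1.22]{rud}.
\item Lemma \ref{le:aff} is a finite-dimensional relative of the embeddings of
  Magnus \cite{mag} and Shmel'kin \cite{shm}. It reflects the well-known fact that
  for abstract groups the kernel of $A*B\to A\times B$ is free on the non-trivial
  commutators $[a,b]$ \cite[\S I.1.3]{ser}, so that its abelianization is the
  tensor product of the two augmentation ideals.
\end{itemize}
For related existence questions see Hofmann and Morris \cite{hm} on locally
compact products and coproducts, and Hall \cite{hall} on the absence of
coproducts in the category of finite groups.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

Groups are Hausdorff, morphisms are continuous homomorphisms, and
$[x,y]:=xyx^{-1}y^{-1}$. A \emph{representation} of $H$ is a morphism
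$H\to GL(V)$ with $V$ a finite-dimensional real vector space. Its \emph{matrix
coefficients} are the functions $h\mapsto\lambda(hv)$ for $v\in V$ and
$\lambda\in V^*$.

For a finite-dimensional real vector space $E$ we write $\Aff(E)=E\rtimes GL(E)$
for the locally compact group of invertible affine maps of $E$. The translations
form a closed subgroup, which we identify with $E$.

The Gleason--Yamabe theorem \cite[\S 4.6, Theorem]{mz} states that each identity
neighborhood in an almost-connected locally compact group $H$ contains a compact
normal subgroup $K$ for which $H/K$ is a Lie group. We need only the following
standard consequence.

\begin{lemma}\label{le:rep}
  A non-trivial almost-connected locally compact group $H$ has a non-trivial
  representation.
\end{lemma}
\begin{proof}
  Using the neighborhood $H\setminus\{h\}$ for some $h\ne 1$, we obtain a
  non-trivial Lie quotient $L$ of $H$, and it suffices to represent $L$. The
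  discrete group $L/L_0$ is a continuous image of the compact group $H/H_0$, so
  it is finite. If it is non-trivial, take its regular representation. If $L$ is
  connected and non-abelian, take the adjoint representation, whose kernel is the
  center. Otherwise $L\cong\bR^p\times(\bS^1)^q$ with $p+q>0$, and this maps onto
  $SO(2)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A bound on real characters}

Write $\Hom(N,\bR)$ for the real vector space of morphisms $N\to(\bR,+)$.

\begin{proposition}\label{pr:fd}
  Let $U$ be a compact identity neighborhood in a locally compact group $N$.
  There is a finite set $F\subseteq N$ such that every $\chi\in\Hom(N,\bR)$
  vanishing on $F$ vanishes on $U$. In particular, if $N$ is connected then
  $\Hom(N,\bR)$ is finite-dimensional.
\end{proposition}
\begin{proof}
  The set $UU$ is compact, so $UU\subseteq FU$ for some finite $F$. Suppose that
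  $\chi$ vanishes on $F$, and let $u\in U$ maximize $|\chi|$ over $U$. Writing
  $u^2=xu'$ with $x\in F$ and $u'\in U$, we have
  \begin{equation*}
    2|\chi(u)|=|\chi(u^2)|=|\chi(u')|\le|\chi(u)|.
  \end{equation*}
  Hence $\chi$ vanishes on $U$. Its kernel is then an open subgroup, which is all
  of $N$ if $N$ is connected. In that case, therefore, restriction to $F$ embeds
  $\Hom(N,\bR)$ in $\bR^F$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Coproducts of locally compact groups}

\begin{theorem}\label{th:main}
  If a family of non-trivial almost-connected locally compact groups has two or
  more members, and one of them is connected, then it has no coproduct in $\LCG$.
\end{theorem}

We first construct the morphisms to which the universal property will be applied.

\begin{lemma}\label{le:aff}
  Let $V$ and $W$ be representations of topological groups $A$ and $B$
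  respectively, and let $v\in V$ and $w\in W$. There are morphisms
  $\alpha:A\to\Aff(V\otimes W)$ and $\beta:B\to\Aff(V\otimes W)$ such that, for
  all $a\in A$ and $b\in B$, the commutator $[\alpha(a),\beta(b)]$ is the
  translation by $(av-v)\otimes(bw-w)$.
\end{lemma}
\begin{proof}
  The groups act linearly on $V\otimes W$, each through its own tensor factor,
  and these actions commute. Keep the first action, and conjugate the second by a
  translation: with $e:=v\otimes w$, set
  \begin{equation*}
    \alpha(a)x:=ax,\qquad \beta(b)x:=b(x+e)-e.
  \end{equation*}
  Then
  \begin{equation*}
    \alpha(a)\beta(b)x=abx+a(b-1)e
    \quad\text{and}\quad
    \beta(b)\alpha(a)x=abx+(b-1)e.
  \end{equation*}
  Thus $\alpha(a)\beta(b)$ is $\beta(b)\alpha(a)$ followed by the translation by
  $(a-1)(b-1)e=(av-v)\otimes(bw-w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
  Let $A$ be a connected member of the family and $B$ a member with a different
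  index. By Lemma \ref{le:rep} they have non-trivial representations $V$ and $W$
  respectively, so we can fix
  \begin{itemize}
  \item $v\in V$ and $\lambda\in V^*$ such that $f(a):=\lambda(av)$ is
    non-constant on $A$;
  \item $b\in B$, $w\in W$ and $\mu\in W^*$ such that $\mu(bw-w)=1$.
  \end{itemize}
  Suppose that the family has a coproduct $G$, with structure morphisms $\iota_A$
  and $\iota_B$ for these two members. Put
  \begin{equation*}
    c(a):=[\iota_A(a),\iota_B(b)],\qquad
    N:=\overline{\langle c(A)\rangle}\le G.
  \end{equation*}
  The set $c(A)$ is connected and contains $1$, so $N$ is connected. Being closed
  in $G$, it is also locally compact.

  For $n\ge 1$ let $E_n:=V^{\otimes n}\otimes W$. Lemma \ref{le:aff}, applied to
  $v^{\otimes n}\in V^{\otimes n}$ and $w\in W$, gives morphisms from $A$ and $B$
  to $\Aff(E_n)$. Together with the trivial morphisms on all other members of the
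  family, these induce a morphism $\varphi_n:G\to\Aff(E_n)$ that sends $c(a)$ to
  the translation by
  \begin{equation*}
    \left((av)^{\otimes n}-v^{\otimes n}\right)\otimes(bw-w).
  \end{equation*}
  The translations form a closed subgroup, so $\varphi_n(N)\subseteq E_n$. Hence
  $\chi_n:=(\lambda^{\otimes n}\otimes\mu)\circ\varphi_n|_N$ belongs to
  $\Hom(N,\bR)$, and
  \begin{equation}\label{eq:key}
    \chi_n(c(a))=f(a)^n-f(1)^n\quad\text{for all }a\in A.
  \end{equation}

  If $\sum_{n=1}^m t_n\chi_n=0$ with $t_n\in\bR$, then by \eqref{eq:key} the
  polynomial $\sum_{n=1}^m t_nX^n$ is constant on $f(A)$. That set is an interval
  with more than one point, so all $t_n$ vanish. Thus $\chi_1,\chi_2,\dots$ are
  linearly independent, contradicting Proposition \ref{pr:fd}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Side-note on the connectedness hypothesis}

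By restricting the characters to a compact set, one can do without a connected
member.

\begin{theorem}\label{th:all}
  Two or more non-trivial almost-connected locally compact groups have a
  coproduct in $\LCG$ if and only if all of them are finite.
\end{theorem}
\begin{proof}
  If all of the groups are finite, their discrete free product is a coproduct,
  since every homomorphism out of it is continuous (cf.\ \cite[Lemma 3.2]{chi}).

  Conversely, suppose that there is a coproduct $G$ and that some member $A$ is
  infinite. Choose another member $B$, and define $W$, $b$, $w$, $\mu$, $c$ and
  $N$ as above. The construction of $\chi_1$ did not use connectedness and applies
  to any matrix coefficient $f$ of $A$. It gives $f=f(1)+\chi\circ c$ for some
  $\chi\in\Hom(N,\bR)$.

  Given a compact set $C\subseteq A$, apply Proposition \ref{pr:fd} to a compact
  identity neighborhood $U\supseteq c(C)$ in $N$. The restrictions $\chi|_U$ form
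  a space of dimension at most $|F|$. Consequently the restrictions to $C$ of all
  matrix coefficients of $A$ span a space of dimension at most $|F|+1$. We now
  choose $C$ so as to contradict this.

  {\bf Case 1: $A/A_0$ is infinite.} Let $C$ be a compact identity neighborhood.
  Its image in the infinite profinite group $A/A_0$ is an identity neighborhood,
  hence infinite. So for every $m$ there are $m$ points of $C$ with distinct
  images in some finite quotient $Q$ of $A$. Every real function on $Q$ is a
  matrix coefficient of the regular representation, so the span in question has
  dimension at least $m$.

  {\bf Case 2: $A/A_0$ is finite.} Now $A_0$ is non-trivial, open and of finite
  index. Inducing a non-trivial representation of $A_0$ (Lemma \ref{le:rep}) to
  $A$ yields a matrix coefficient $f$ of $A$ that is non-constant on $A_0$. The
  interval $f(A_0)$ is uncountable and $A_0$ is $\sigma$-compact, so $f(C)$ is
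  infinite for some compact $C\subseteq A_0$. The powers $f^n$ are matrix
  coefficients of tensor powers, and they are linearly independent on $C$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
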